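\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\hS}{\widehat S}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
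\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Biharmonic and polyharmonic maps]{Effective stratification and optimal regularity for biharmonic and polyharmonic maps via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the stratification theorem of Guo, Jiang, Xiang and Zheng for stationary biharmonic maps. The volume estimate is proved for larger strata, with the explicit constant $e^{C(1+\La/\ep)}$ and independently of the target. We also extend it to polyharmonic maps of every order $\ka$ and find the exact range of dimensions in which it holds. In that range minimizers satisfy the optimal estimate $\na u\in L^{2\ka+1}_{weak}$. In all dimensions and for all closed targets, minimizers are shown to be partially regular, and their weak limits to be minimizing.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

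Fix integers $\ka\ge1$ and $m>2\ka$, a bounded open set $\Omega\subset\R^m$ and a closed smooth submanifold $N\subset\R^L$. This paper deals with the singularities of extrinsic polyharmonic maps, that is, critical points of
\[
E(u)=\frac12\int_\Omega|\na^\ka u|^2dx,\qquad u\in H^\ka(\Omega,N).
\]
For $\ka=1$ these are the harmonic maps. For $\ka=2$ they are the biharmonic maps, because compactly supported perturbations do not change $\int(|\na^2u|^2-|\Delta u|^2)$.

\begin{definition}
A map $u\in H^\ka(\Omega,\R^L)$ is \emph{stationary} if
\[
\frac d{dt}\Big|_{t=0}E\big(u\circ(\mathrm{id}+tX)\big)=0\qquad\text{for all }X\in C_c^\infty(\Omega,\R^m).
\]
A map $u\in H^\ka(\Omega,N)$ is \emph{minimizing} if $E(u)\le E(v)$ whenever $v\in H^\ka(\Omega,N)$ agrees with $u$ outside a compact subset of $\Omega$. We put
\[
G_u(a,r)=\sum_{j=1}^\ka r^{2j-m}\int_{B_r(a)}|\na^ju|^2dx,
\]
and denote by $H^\ka_\La(B_3,N)$ the set of $u\in H^\ka(B_3,N)$ with $G_u(0,3)\le\La$.
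\end{definition}

Minimizing maps are stationary. Unlike the usual definition, our notion of stationarity does not include the Euler--Lagrange equation. The singular set $\sing(u)$ is the complement of the largest open set on which $u$ is smooth.

Partial regularity of stationary biharmonic maps is due to Chang, L. Wang and Yang \cite{CWY} for spheres and to C.Y. Wang \cite{Wang} for general targets. Scheven \cite{Scheven} showed that the singular set of a minimizer has dimension at most $m-5$. Breiner and Lamm \cite{BL} then applied the quantitative stratification of Cheeger and Naber \cite{CN}, and bounded the volume of the tubular neighborhoods $T_r$ of the strata $S^k_{\ep,r}(u)$ (see Definition \ref{def:strata}) with a small loss in the exponent. Guo, Jiang, Xiang and Zheng \cite{GJXZ} removed this loss by the method of Naber and Valtorta \cite{NV17,NV18}. They proved that
\begin{equation}\label{eq:old}
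\Vol\big(T_r(S^k_{\ep,r}(u))\cap B_1\big)\le C(m,N,\La,\ep)\,r^{m-k}
\end{equation}
for stationary biharmonic maps, that the strata are rectifiable, and that $\na u\in L^5_{weak}$ for minimizers. The method has since been applied to other equations; see for instance \cite{FWZ,HXZ}. The constant in \eqref{eq:old} comes from compactness arguments and unique continuation, and is not effective.

Much less is known for $\ka\ge3$. Polyharmonic maps are smooth in dimension $2\ka$ \cite{GS}, but in higher dimensions the lack of a monotonicity formula is an obstacle. Blatt \cite{Blatt} found one for $\ka=3$ in a bounded range of dimensions. Gastel \cite{Gastel} proved $\HH^{m-2\ka}(\sing(u))=0$ for minimizers when $\pi_1(N)=\dots=\pi_{2\ka-1}(N)=0$. This leads to the following question.

\medskip
\textbf{Question.} \emph{How does the constant in \eqref{eq:old} depend on $N$, $\La$ and $\ep$, and for which pairs $(m,\ka)$ do the theorems of \cite{GJXZ} remain true?}
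\medskip

The answer involves the function
\begin{equation}\label{eq:phase}
\vartheta_{m,\ka}(\xi)=\sum_{j=0}^{\ka-1}\int_{2j}^{2j+m-2\ka}\frac{\xi\,d\tau}{\xi^2+\tau^2},\qquad \xi>0,
\end{equation}
which increases with $m$, and the threshold
\[
m_\ka=\sup\{m\in\mathbb N:\ m>2\ka,\ \vartheta_{m,\ka}(\xi)<\pi\text{ for all }\xi>0\}.
\]
We check in Appendix \ref{app} that
\begin{equation}\label{eq:values}
m_1=m_2=\infty,\qquad m_3=30,\qquad 2\ka+4\le m_\ka<\infty\quad\text{for }\ka\ge3.
\end{equation}
In particular, the condition $m\le m_\ka$ always holds for biharmonic maps.

Besides the usual strata $S^k_{\ep,r}$, $S^k_\ep$, $S^k\subset B_2$, we treat strata $\hS^k_{\ep,r}$, $\hS^k_\ep$, $\hS^k$ in which the failure of symmetry is measured by derivatives of $u$. They contain the usual ones, up to fixed factors in $\ep$ and $r$, and they also detect the failure of symmetry of tangent measures (Lemma \ref{lem:incl} and Remark \ref{rem:measure}).

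\begin{theorem}[Effective stratification of stationary maps]\label{thm:strat}
Let $2\ka<m\le m_\ka$. There is $C=C(m,\ka)$ such that every stationary $u\in H^\ka_\La(B_3,N)$ satisfies
\begin{equation}\label{eq:main}
\Vol\Big(T_r\big(S^k_{\ep,r}(u)\cup\hS^k_{\ep,r}(u)\big)\Big)\le e^{C(1+\La/\ep)}\,r^{m-k}
\end{equation}
for all $0\le k<m$, $\ep>0$ and $0<r\le1$. Moreover:
\begin{itemize}
\item[(i)] $\HH^k\big((S^k_\ep(u)\cup\hS^k_\ep(u))\cap B_r(x)\big)\le e^{C(1+\La/\ep)}r^k$ for $x\in B_1$ and $r>0$;
\item[(ii)] the sets $S^k(u)\cap B_1\subset\hS^k(u)\cap B_1$ are countably $k$-rectifiable;
\item[(iii)] at $\HH^k$-almost every $x\in S^k(u)\cap B_1$, all tangent maps of $u$ are $k$-symmetric with respect to one common $k$-plane, and this plane is unique.
\end{itemize}
\end{theorem}

The range of dimensions is exact. For every $m>m_\ka$ the theorem fails, even for minimizing maps into a circle (Proposition \ref{prop:spiral}).

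\begin{definition}[Regularity scale]
For an integer $\ell\ge1$ and $x\in B_1$, let $r_{u,\ell}(x)$ be the supremum of those $r\in(0,1]$ for which $u$ is smooth on $B_r(x)$ and $\sum_{j=1}^\ell r^j|\na^ju|\le1$ there. On $\sing(u)$ we put $r_{u,\ell}=0$.
\end{definition}

\begin{theorem}[Optimal regularity of minimizing maps]\label{thm:min}
Let $2\ka<m\le m_\ka$ and $\ell\ge1$. There is $C=C(m,\ka,N,\La,\ell)$ such that every minimizing $u\in H^\ka_\La(B_3,N)$ satisfies
\[
\Vol\big(\{x\in B_1:r_{u,\ell}(x)<r\}\big)\le Cr^{2\ka+1},\qquad 0<r\le1.
\]
Hence $|\na^\ell u|$, computed off the singular set, is uniformly bounded in $L^{(2\ka+1)/\ell}_{weak}(B_1)$. The set $\sing(u)\cap B_1$ is $(m-2\ka-1)$-rectifiable, with $\HH^{m-2\ka-1}$-measure at most $C$.
\end{theorem}

For $\ka=1$ and $\ka=2$ this recovers the estimates of \cite{NV17} and \cite{GJXZ}. The exponent $2\ka+1$ is optimal in every order and dimension (Proposition \ref{prop:torus}). The proof requires the next theorem, which has no upper bound on $m$.

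\begin{theorem}[Compactness and partial regularity]\label{thm:comp}
Let $m>2\ka$, and let $N$ be any closed submanifold of $\R^L$.
\begin{itemize}
\item[(i)] If the maps $u_i\in H^\ka(\Omega,N)$ are minimizing and $u_i\wto u$ in $H^\ka(\Omega)$, then $u_i\to u$ strongly in $H^\ka_{loc}(\Omega)$ and $u$ is minimizing.
\item[(ii)] Every minimizing map satisfies $\HH^{m-2\ka}(\sing(u))=0$.
\end{itemize}
\end{theorem}

For $\ka=1$ this is due to Luckhaus \cite{Luckhaus} and Schoen and Uhlenbeck \cite{SU}. For $\ka=2$ the strong convergence is due to Scheven \cite{Scheven}, while the minimality of the limit is stated as an open problem in \cite[after Lemma 6.2]{GJXZ}. Part (ii) removes the topological hypothesis from Gastel's theorem.

As in \cite{BL,GJXZ}, the exponent improves when $N$ admits fewer symmetric minimizers.

\begin{theorem}[Improved estimates]\label{thm:impr}
Let $2\ka\le n<m\le m_\ka$. Suppose that
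\begin{equation}\label{eq:Hn}
\text{every $(m-n)$-symmetric map $\R^m\to N$ that is minimizing in $B_1$ is constant.}
\end{equation}
Then Theorem \ref{thm:min} holds with $n+1$ in place of $2\ka+1$.
\end{theorem}

Two problems are left open. We do not know whether Theorem \ref{thm:min} holds for $m>m_\ka$. We also do not answer the question in \cite{GJXZ} whether $\na u\in L^q$ for some $q>4$ for all stationary biharmonic maps.

The proofs have three ingredients. The first is a monotonicity estimate of arbitrary order, obtained from the symbol of $\Delta^\ka$ in cylindrical coordinates. These coordinates were used by Ai and Yin \cite{AY} for polyharmonic maps in dimension $2\ka$.

The second is a version of Luckhaus' lemma in $H^\ka$. As in \cite{Luckhaus}, and in the opening and thickening constructions of \cite{BrezisLi,BPVS}, we push the maps onto a generic skeleton. We do this only to their high frequency part, which keeps the lower order derivatives under control.

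The third replaces the discrete Reifenberg theorem and the covering arguments of \cite{NV17,NV18,GJXZ}. We run the heat flow from a net in the stratum and count the points of the net by entropy. The identities needed for this are known in information theory \cite{GSV,GWSV} and amount to Ni's entropy formula \cite{Ni}. Heat kernel entropy and Fisher eigenvalues have recently been used in a related way to bound volume growth on manifolds; see \cite{Koirala}. The approximation of the strata by planes, and the passage from there to rectifiability, follow the ideas of \cite{NV17}.

\medskip
\textbf{Notation.} We write $B_r=B_r(0)$, $T_r(A)=\{x:\dist(x,A)<r\}$ and $u_{x,r}=u(x+r\,\cdot)$. A tangent map at $x$ is a weak $H^\ka_{loc}(\R^m)$ limit of $u_{x,r_i}$ with $r_i\to0$. The nearest point projection onto $N$ is $\pi_N$. In Sections \ref{sec:mono}, \ref{sec:sym} and \ref{sec:entropy}, the constants $c,C>0$ depend only on $m$ and $\ka$. In Section \ref{sec:glue} they may also depend on $N$.

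\section{Monotonicity and Morrey estimates}\label{sec:mono}

Put $d=m-2\ka$ and $\D_yu(z)=(z-y)\cdot\na u(z)$. For $u\in H^\ka(B_3,\R^L)$ define
\[
K(u)=\sup_{y\in B_2}\sum_{j=0}^{\ka-1}\int_{B_3}|z-y|^{2j-m}|\na^j\D_yu|^2dz .
\]
For $\ka=2$, these are the terms on the right of the monotonicity formula of \cite{CWY,Angelsberg}. Throughout this section we assume $m\le m_\ka$.

\begin{theorem}[Monotonicity estimate]\label{thm:mono}
If $u\in H^\ka(B_3,\R^L)$ is stationary and $G_u(0,3)\le\La$, then
\[
K(u)\le C\La\qquad\text{and}\qquad G_u(y,r)\le C\La\quad\text{for }y\in B_2,\ 0<r\le1.
\]
\end{theorem}

\subsection{The symbol on the cylinder}
Write $x=e^t\theta$ with $\theta\in S^{m-1}$, and let $\Delta_S$ be the Laplacian of the sphere. Then
\[
|x|^{2\ka}(-\Delta)^\ka=\prod_{j=0}^{\ka-1}\big(-\Delta_S-(\pa_t-2j)(\pa_t-2j+m-2)\big)=\mathcal L_0-\mathcal M\pa_t ,
\]
where $\mathcal L_0$ collects the terms without $\pa_t$. The operator $\mathcal M=\mathcal M(\pa_t)$ is a linear combination of the $\pa_t^a(-\Delta_S)^b$ with $a+2b\le2\ka-1$. On spherical harmonics of degree $l$ the product acts as $P_l(\pa_t)$, where
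\[
P_l(s)=\prod_{j=0}^{\ka-1}(l+2j-s)(l+2j+d+s)=\prod_{j=0}^{\ka-1}\big(b_j-s(s+d)\big)
\]
and $b_j=(l+2j)(l+2j+d)$. So $\mathcal L_0$ acts as $P_l(0)\ge0$, and $\mathcal M$ has the symbol $M_l(s)=(P_l(0)-P_l(s))/s$.

\begin{lemma}\label{lem:symbol}
For all integers $l\ge0$, all $\xi\in\R$ and $0\le\sigma\le d/2$,
\[
\re M_l(i\xi-\sigma)\ge c\,(1+l^2+\xi^2)^{\ka-1}.
\]
\end{lemma}

\begin{proof}
We may take $\xi\ge0$. Let $s=i\xi-\sigma$ and $\mu=s(s+d)$. Telescoping the product gives
\[
M_l(s)=(s+d)\sum_{j=0}^{\ka-1}\Pi_j,\qquad \Pi_j=\prod_{a<j}(b_a-\mu)\prod_{a>j}b_a,
\]
where $b_a-\mu=b_a+\xi^2+\sigma(d-\sigma)-i\xi(d-2\sigma)$.

Since $b_a\ge l^2$, we have $0\le-\arg(b_a-\mu)\le d\xi/(l^2+\xi^2)$ for $(l,\xi)\ne(0,0)$. Thus there is $R=R(m,\ka)$ such that $\re\Pi_j\ge|\Pi_j|/2$ and $\im\Pi_j\le0$ whenever $l^2+\xi^2\ge R^2$. In that region
\[
\re M_l(s)=\sum_j\big((d-\sigma)\re\Pi_j-\xi\im\Pi_j\big)\ge\frac d4|\Pi_{\ka-1}|\ge\frac d4(l^2+\xi^2)^{\ka-1}.
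\]
The remaining parameters lie in a compact set, so it suffices to show that $\re M_l>0$ in the whole strip. By the minimum principle on long rectangles, we need only consider its two boundary lines.

If $\sigma=d/2$, then $\mu<0$. All $\Pi_j$ are then nonnegative and $\Pi_{\ka-1}>0$, so $\re M_l>0$. Next, $M_l(0)\ge d\prod_{a\ge1}b_a>0$. Finally, for $\xi>0$ we have $P_l(i\xi)=|P_l(i\xi)|e^{-i\alpha}\ne0$, with
\begin{equation}\label{eq:arg}
\alpha=\sum_{j=0}^{\ka-1}\int_{l+2j}^{l+2j+d}\frac{\xi\,d\tau}{\xi^2+\tau^2}.
\end{equation}
Here $0<\alpha\le\vartheta_{m,\ka}(\xi)<\pi$, so $\re M_l(i\xi)=\xi^{-1}|P_l(i\xi)|\sin\alpha>0$.
\end{proof}

For a function $w$ on the cylinder $\R\times S^{m-1}$, put
\[
|w|_j^2(t)=\sum_{a+b\le j}\|\pa_t^aw(t)\|^2_{H^b(S^{m-1})}.
\]
For smooth $\psi=\psi(t)$ and $w\in C_c^\infty$, let $Q_\psi(w)=\iint\psi\,\mathcal Mw\cdot w\,dt\,d\theta$. Repeated integration by parts gives $\int\psi f^{(a)}f=\sum_{2j\le a}c_{a,j}\int\psi^{(a-2j)}|f^{(j)}|^2$. Therefore $Q_\psi(w)$ is a fixed linear combination of the integrals
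\begin{equation}\label{eq:Q}
\iint\psi^{(a)}\,|\pa_t^j(-\Delta_S)^{b/2}w|^2,\qquad a\le2\ka-1,\quad j+b\le\ka-1.
\end{equation}
We use this expression to define $Q_\psi(w)$ for $w\in H^{\ka-1}_{loc}$, whenever the integrals converge absolutely.

\begin{lemma}\label{lem:coercive}
There is $\delta_0=\delta_0(m,\ka)>0$ with the following property. Let $\psi=e^{2\varphi}$, where $\varphi$ is smooth and $\|\varphi'-\sigma\|_{C^{3\ka}(\R)}\le\delta_0$ for some constant $\sigma\in[0,d/2]$. Then
\[
Q_\psi(w)\ge c\int\psi|w|^2_{\ka-1}dt
\]
whenever the last integral is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:Q} and density we may take $w\in C_c^\infty$. Put $z=e^\varphi w$. Then $\|z\|^2_{H^{\ka-1}}$ is comparable to $\int\psi|w|_{\ka-1}^2$, and $Q_\psi(w)=\iint\mathcal M(\pa_t-\varphi')z\cdot z$. By Plancherel's theorem and Lemma \ref{lem:symbol},
\[
\iint\mathcal M(\pa_t-\sigma)z\cdot z\ge c\|z\|^2_{H^{\ka-1}}.
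\]
The difference $\mathcal M(\pa_t-\varphi')-\mathcal M(\pa_t-\sigma)$ is a sum of terms $c_{a,b}(t)\pa_t^a(-\Delta_S)^b$, with $a+2b\le2\ka-2$ and $\|c_{a,b}\|_{C^\ka}\le C\delta_0$. Its quadratic form is bounded by $C\delta_0\|z\|^2_{H^{\ka-1}}$, which can be absorbed if $\delta_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}
Fix $y\in B_2$, translate it to the origin, and subtract from $u$ its mean over the unit ball. Then $\|u\|^2_{H^\ka(B_1)}\le C\La$. Choose a smooth $\chi$ with $\chi=1$ for $t\le-1$ and $\chi=0$ for $t\ge-1/2$. Set
\[
v=\chi(t)u(e^t\theta),\qquad w=\pa_tv,\qquad h(t)=\tfrac12\|\mathcal L_0^{1/2}v(t)\|^2_{L^2(S^{m-1})}\ge0.
\]
Since $m>2\ka$, Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\int e^{d\,t}|v|_\ka^2\,dt\le C\sum_{j=0}^\ka\int_{B_1}|x|^{2j-2\ka}|\na^ju|^2dx\le C\La.
\end{equation}

\textbf{Step 1. (Radial variations)} By a change of variables, the first variation of $E$ along a fixed field $X$ is a continuous quadratic form on $H^\ka$. For smooth $u$ it equals $\int(-\Delta)^\ka u\cdot(X\cdot\na u)$. Take $X=|x|^{-d}\psi(\log|x|)\,x$ with $\psi\in C_c^\infty(-\infty,-1)$. For smooth $u$ the first variation is then
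\[
\iint\psi\,(\mathcal L_0v-\mathcal Mw)\cdot w=-\int\psi'h\,dt-Q_\psi(w).
\]
The right side is also continuous on $H^\ka$, so it vanishes for our stationary $u$.

Any smooth $\psi$ that vanishes near $-\infty$ splits, by a fixed partition of unity, into a function of the above kind and one supported in $[-2,\infty)$. Hence every such $\psi$ satisfies
\begin{equation}\label{eq:poh}
\Big|Q_\psi(w)+\int\psi'h\,dt\Big|\le C\La\|\psi\|_{C^{2\ka}([-2,0])}.
\end{equation}

\textbf{Step 2. (Lowering the weight)} Put $I(\sigma)=\int e^{2\sigma t}|w|^2_{\ka-1}dt$, so that $I(d/2)\le C\La$ by \eqref{eq:hardy}. Fix a smooth nondecreasing $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Choose an integer $n=n(m,\ka)$ such that $\delta=d/(2n)$ satisfies $\delta\|\beta\|_{C^{3\ka}}\le\delta_0$. We claim that
\[
\delta\le\sigma\le d/2\ \text{ and }\ I(\sigma)<\infty\quad\Longrightarrow\quad I(\sigma-\delta)\le C\La .
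\]

For $T\ge2$ define $\varphi$ by $\varphi(0)=0$ and $\varphi'(t)=\sigma-\delta\beta(t+T+1)$, and let $\psi=e^{2\varphi}$. This function is nondecreasing. It equals $e^{2(\sigma-\delta)t}$ for $t\ge-T$, and is a multiple of $e^{2\sigma t}$ for $t\le-T-1$. In particular $\int\psi|w|^2_{\ka-1}<\infty$.

Apply \eqref{eq:poh} to the nondecreasing function $\psi\,\beta(\cdot+T')$ and drop the nonnegative term containing $h$. As $T'\to\infty$, dominated convergence in \eqref{eq:Q} gives $Q_\psi(w)\le C\La$. By Lemma \ref{lem:coercive},
\[
\int_{-T}^\infty e^{2(\sigma-\delta)t}|w|^2_{\ka-1}dt\le C\La,
\]
and the claim follows as $T\to\infty$.

After $n$ steps we reach $I(0)\le C\La$. Since $w=\D_0u$ for $t\le-1$, this bounds the part of the integral in $K(u)$ over $B_{1/e}(y)$. The remaining part is at most $C\La$, because the weights are bounded there.

\textbf{Step 3. (Morrey estimate)} Let $t_0\le-2$. In \eqref{eq:poh} take a translate $\psi$ of a fixed smooth nondecreasing function that vanishes near $-\infty$ and is constant near $+\infty$, chosen so that $\psi'\ge1$ on $[t_0,t_0+1]$. Since $|Q_\psi(w)|\le CI(0)$, we get $\int_{t_0}^{t_0+1}h\le C\La$.

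Now $P_l(0)\ge l^{2\ka}$. If $\bar v$ denotes the mean of $v$ over $[t_0,t_0+1]\times S^{m-1}$, it follows that
\[
\int_{t_0}^{t_0+1}|v-\bar v|^2_\ka\,dt\le C\int_{t_0}^{t_0+1}\big(h+|w|^2_{\ka-1}\big)dt\le C\La .
\]
Thus $\int_{B_r\setminus B_{r/e}}|\na^ju|^2\le C\La r^{m-2j}$ for $1\le j\le\ka$ and $r\le1/e$. Summing over annuli gives $G_u(0,r)\le C\La$ for such $r$. The case $1/e<r\le1$ is immediate. \qed

\section{Gluing and partial regularity}\label{sec:glue}

In this section $m>2\ka$ is arbitrary. We use the density and the scaled energy
\[
e(f)=\sum_{j=1}^\ka|\na^jf|^{2\ka/j},\qquad \E_f(x,r)=r^{2\ka-m}\int_{B_r(x)}e(f).
\]
On a ball $B$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\int_Be(f)\le C(B,\|f\|_{L^\infty})\,\|f\|^2_{H^\ka(B)}.
\end{equation}
Fix $\delta_N>0$ such that $\pi_N$ is smooth on $T_{2\delta_N}(N)$. If $f\in H^\ka_{loc}$ and $\dist(f,N)\le\delta_N$, then $\pi_N\circ f\in H^\ka_{loc}$ and $e(\pi_N\circ f)\le Ce(f)$. This follows from the chain rule and the bound $|\na^jf|\le e(f)^{j/2\ka}$.

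\subsection{A Luckhaus lemma of higher order}

\begin{lemma}[Gluing]\label{lem:glue}
Let $D\subset\R^m$ be bounded and open, $\la>0$ and $A=T_\la(\pa D)$. Let $u_i,v_i$ be bounded sequences in $H^\ka(D\cup A,N)$ with $u_i-v_i\to0$ in $L^2(A)$. For all large $i$ there is $w_i\in H^\ka(D\cup A,N)$, equal to $v_i$ on $D\setminus T_{\la/2}(\pa D)$ and to $u_i$ outside $D\cup T_{\la/2}(\pa D)$, such that
\[
\int_Ae(w_i)\le C(m,\ka,N)\int_A\big(e(u_i)+e(v_i)+\la^{-2\ka}|u_i-v_i|^2\big).
\]
\end{lemma}

\begin{proof}
Write $A_s=T_s(\pa D)$. By scaling we may assume $\la=6m+T$, where $T=T(m,\ka,N)$ is fixed in Step 3.

\textbf{Step 1. (A map onto a skeleton)} Let $s_j(x)=\dist(x_j,\Z+\frac12)$. Let $\Sigma$ be the set where at least $2\ka+1$ of the $s_j$ vanish. It is a periodic, locally finite union of planes of codimension $2\ka+1$. Take a regularized distance $\varrho\in C^\infty(\R^m\setminus\Sigma)$ \cite[Chapter VI, \S2]{Stein}, normalized so that
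\[
c\dist(\cdot,\Sigma)\le\varrho\le\frac{\dist(\cdot,\Sigma)}{4\sqrt m},\qquad|\na^j\varrho|\le C_j\varrho^{1-j}.
\]
Then $\varrho\le1/8$, and at each $x\notin\Sigma$ at most $2\ka$ indices satisfy $s_j<4\varrho$. Because of the codimension of $\Sigma$,
\begin{equation}\label{eq:integrable}
\sup_{y\in\R^m}\int_{B_{2m}(y)}\varrho^{-2\ka}\le C.
\end{equation}

Fix a smooth odd function $\tau:\R\to[-\frac12,\frac12]$ with $\tau=0$ on $[-1,1]$ and $\tau=\frac12$ on $[2,\infty)$. For $x\notin\Sigma$ put
\[
\Psi_j(x)=h_j+\tau\Big(\frac{x_j-h_j}{\varrho(x)}\Big),\qquad j=1,\dots,m,
\]
where $h_j$ is a point of $\Z+\frac12$ nearest to $x_j$. When $s_j\ge2\varrho$, the number $\Psi_j$ is the integer nearest to $x_j$. So $\Psi$ is well defined and smooth off $\Sigma$. Choose $\zeta\in C_c^\infty(A_{2m},[0,1])$ with $\zeta=1$ on $A_m$ and $\|\zeta\|_{C^\ka}\le C$, and set
\[
\Phi(x)=x+\zeta(x)(\Psi(x)-x).
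\]

Let $D'$ be the union of the unit cubes centered at the points of $\Z^m\cap D$. With a nonnegative mollifier $\omega_0\in C_c^\infty(B_1)$, put
\[
\eta(x)=\int\mathbf 1_{D'}(x-\varrho(x)z)\,\omega_0(z)\,dz.
\]
Then $\eta=\mathbf 1_D$ outside $A_m$, and off $\Sigma$ we have
\[
|\Phi(x)-x|\le\sqrt m,\qquad|\na^j\Phi|+|\na^j\eta|\le C\varrho^{-j}\quad(1\le j\le\ka).
\]
Suppose that $0<\eta(x)<1$. Then $\Phi(x)=\Psi(x)$ and $s_j<\varrho$ for some $j$, so that $\Psi_j\in\Z+\frac12$. At most $2\ka$ coordinates of $\Psi(x)$ are not integers, and $\Psi_j$ is one of them. Consequently
\begin{equation}\label{eq:skeleton}
0<\eta(x)<1\ \Longrightarrow\ \Phi(x)\text{ lies in the $(2\ka-1)$-skeleton of the grid }\tfrac12\Z^m.
\end{equation}

\textbf{Step 2. (Averaging over translations)} Let $f\in H^\ka\cap L^\infty(A_{5m})$. For $a\in B_1$ and $x\in A_{2m}$ put $f_a(x)=f(\Phi(x)+a)$. Let $M_f(a)$ be the essential supremum of $|f_a|$ on $\{0<\eta<1\}$, and let $\chi$ be $\eta$ or $1-\eta$. We claim that $\chi f_a\in H^\ka(A_{2m})$ for almost every $a$, and that for every $\beta>0$
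\begin{align}
\int_{B_1}\int_{A_{2m}}e(\chi f_a)\,dx\,da&\le C(\|f\|_{L^\infty})\int_{A_{4m}}\big(e(f)+|f|^2\big),\label{eq:av1}\\
\int_{B_1}M_f(a)^2da&\le\beta\|f\|^2_{H^\ka(A_{4m})}+C_\beta\|f\|^2_{L^2(A_{4m})}.\label{eq:av2}
\end{align}

Suppose first that $f$ is smooth. Off $\Sigma$,
\begin{equation}\label{eq:chain}
|\na^j(\chi f_a)(x)|\le C\varrho(x)^{-j}\sum_{l=0}^j|\na^lf|(\Phi(x)+a),\qquad j\le\ka.
\end{equation}
These derivatives are square integrable by \eqref{eq:integrable}, and $\HH^{m-1}(\Sigma)=0$. Hence $\chi f_a\in H^\ka(A_{2m})$. Since $2\le2\ka/j\le2\ka/l$ for $1\le l\le j\le\ka$, we also get
\[
e(\chi f_a)(x)\le C(\|f\|_{L^\infty})\,\varrho(x)^{-2\ka}\Big(e(f)+\sum_{l=0}^\ka|\na^lf|^2\Big)(\Phi(x)+a).
\]
Integrate in $a$ and interpolate the intermediate derivatives on $B_1(\Phi(x))\subset B_{2m}(x)$. The result is at most $C\varrho(x)^{-2\ka}\int_{B_{2m}(x)}(e(f)+|f|^2)$. Fubini's theorem and \eqref{eq:integrable} now give \eqref{eq:av1}.

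On a $(2\ka-1)$-dimensional face $F$ of the grid, the embedding $H^\ka(F)\subset C^0(F)$ is compact. So
\[
\sup_{F+a}|f|^2\le\beta\|f\|^2_{H^\ka(F+a)}+C_\beta\|f\|^2_{L^2(F+a)}.
\]
Sum over the faces that meet $A_{2m}$ and integrate in $a$. By \eqref{eq:skeleton} this gives \eqref{eq:av2}, after renaming $\beta$.

For general $f$, take mollifications $f^n$ that converge to $f$ in $H^\ka(A_{4m})$ and almost everywhere. By Fubini's theorem, $f^n_a\to f_a$ almost everywhere for almost every $a$. By \eqref{eq:chain} and \eqref{eq:integrable}, the maps $a\mapsto\chi f_a^n$ form a Cauchy sequence in $L^2(B_1;H^\ka(A_{2m}))$. Along a subsequence they converge in $H^\ka(A_{2m})$ for almost every $a$, and Fatou's lemma proves the claim.

\textbf{Step 3. (The comparison map)} We omit the index $i$. Let $\omega\in C_c^\infty(B_1)$ have integral one and vanishing moments of orders $1,\dots,\ka-1$. On $A_{6m}$ put $g=u*(T^{-m}\omega(\cdot/T))$. Since $u$ is bounded, $|\na g|\le C/T$. Fix $T$ so that $\sqrt m\,|\na g|\le\delta_N/2$. By Young's inequality and Taylor's formula,
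\begin{equation}\label{eq:g}
\int_{A_{4m}}\big(e(g)+|u-g|^2\big)\le C\int_Ae(u).
\end{equation}

For $x\in A_{2m}$ define
\[
z^a(x+a)=g(x+a)+(1-\eta(x))\,(u-g)_a(x)+\eta(x)\,(v-g)_a(x).
\]
Near $\pa A_{2m}$ we have $\Phi=\mathrm{id}$ and $\eta=\mathbf 1_D$. So for almost every $a$, the map $z^a$ extends to an $H^\ka$ map on $D\cup A$, by $v$ in the rest of $D$ and by $u$ elsewhere. By \eqref{eq:av1} and \eqref{eq:g}, for at least half of the points $a\in B_1$,
\[
\int_Ae(z^a)\le C\int_A\big(e(u)+e(v)+|u-v|^2\big).
\]

On the other hand, $z^a(x+a)$ differs from $(1-\eta)u_a+\eta v_a$ by $g(x+a)-g(\Phi(x)+a)$. Therefore
\[
\dist(z^a,N)\le\delta_N/2+M_{u-v}(a).
\]
By \eqref{eq:av2}, $M_{u_i-v_i}\to0$ in $L^2(B_1)$. For large $i$ we can thus choose $a$ such that the energy bound holds and $\dist(z^a,N)\le\delta_N$. Take $w=\pi_N\circ z^a$. It agrees with $v$ and $u$ where required, since $a+A_{2m}\subset A_{3m}\subset A_{\la/2}$.
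\end{proof}

If the maps $u_i$ in Lemma \ref{lem:glue} are minimizing, comparison with $w_i$ shows that, for large $i$,
\begin{equation}\label{eq:compare}
\int_D|\na^\ka u_i|^2\le\int_D|\na^\ka v_i|^2+C\int_A\big(e(u_i)+e(v_i)+\la^{-2\ka}|u_i-v_i|^2\big).
\end{equation}

\subsection{Small energy regularity}
We follow the blow-up scheme of \cite{Luckhaus}, but blow up around the projection of a polynomial. This yields almost the optimal rate of decay at once.

\begin{lemma}[Energy decay]\label{lem:decay}
There are $\theta\in(0,\frac12)$ and $\ep_0>0$, depending only on $m,\ka,N$, such that every minimizing $u\in H^\ka(B_1,N)$ with $\E_u(0,1)\le\ep_0$ satisfies
\[
\E_u(0,\theta)\le\theta^{2\ka-1/2}\E_u(0,1).
\]
\end{lemma}

\begin{proof}
Let $u_i$ be minimizing with $0<\tau_i^2=\E_{u_i}(0,1)\to0$. We show that, along a subsequence,
\begin{equation}\label{eq:goal}
\limsup_{i\to\infty}\tau_i^{-2}\int_{B_\theta}e(u_i)\le C_0\theta^m\qquad\text{for all }\theta\in(0,\tfrac12),
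\end{equation}
where $C_0=C_0(m,\ka,N)$. The lemma then follows by contradiction, with $\theta$ chosen so that $C_0\theta^{1/2}<1$. We pass to subsequences freely.

Let $p_i$ be the polynomial of degree less than $\ka$ with $\int_{B_1}\na^j(u_i-p_i)=0$ for $j<\ka$. Then $\|u_i-p_i\|_{H^\ka(B_1)}\le C\tau_i$. Since $\|\na^ju_i\|_{L^{2\ka/j}}\le\tau_i^{j/\ka}$, we have $|\na^jp_i|\le C\tau_i^{j/\ka}$ on $B_1$ for all $j\ge1$. So $p_i$ tends uniformly to a point $y\in N$. For $q_i=\pi_N\circ p_i$ the chain rule gives
\begin{equation}\label{eq:q}
|\na^jq_i|\le C\tau_i^{j/\ka},\qquad1\le j\le\ka+1.
\end{equation}
The cases $j=\ka$ and $j=\ka+1$ show that $\tau_i^{-1}\na^\ka q_i$ tends uniformly to a constant tensor $\Xi$.

Put $f_i=(u_i-q_i)/\tau_i$. From $|u_i-q_i|\le2|u_i-p_i|$ and \eqref{eq:q} we get $\|f_i\|_{H^\ka(B_1)}\le C$. So $f_i\to f$ weakly in $H^\ka$, strongly in $L^2$ and almost everywhere. Since $u_i$ and $q_i$ take values in $N$, the limit $f$ takes values in $T_yN$. Let $\nu$ be the weak limit of the measures $\tau_i^{-2}e(u_i)\,dx$, and fix $R\in(\frac34,1)$ with $\nu(\pa B_R)=0$.

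For $\phi\in C^\infty(\overline{B_1},T_yN)$ put $v_i=\pi_N(q_i+\tau_i\phi)$. Then
\[
\tau_i^{-1}(v_i-q_i)=\int_0^1D\pi_N(q_i+s\tau_i\phi)\phi\,ds\to\phi\qquad\text{in }C^\ka(\overline{B_1}).
\]
Together with \eqref{eq:q}, this gives $\tau_i^{-2}e(v_i)\le C(1+|\na^\ka\phi|^2)$ for large $i$. Apply \eqref{eq:compare} with $D=B_R$ and small $\la$, and divide by $\tau_i^2$:
\begin{multline*}
\limsup_{i\to\infty}\int_{B_R}|\Xi+\na^\ka f_i|^2\le\int_{B_R}|\Xi+\na^\ka\phi|^2+C\nu(\overline A)\\
+C\int_A\big(1+|\na^\ka\phi|^2+\la^{-2\ka}|f-\phi|^2\big).
\end{multline*}
By density this holds for all $\phi\in H^\ka(B_1,T_yN)$. If $\phi=f$ outside a compact subset of $B_R$, the error terms vanish as $\la\to0$.

The choice $\phi=f$ now shows that $f_i\to f$ strongly in $H^\ka(B_R)$. The other choices show that $f$ minimizes $\int|\Xi+\na^\ka\cdot|^2$ among $T_yN$-valued maps. As $\Xi$ is constant, $\Delta^\ka f=0$ in $B_R$, and so $\|f\|_{C^\ka(B_{1/2})}\le C$.

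Finally write $u_i=(q_i+\tau_if)+\tau_i(f_i-f)$ on $B_{1/2}$. The first summand has density $e\le C\tau_i^2$. The second is uniformly bounded and is $o(\tau_i)$ in $H^\ka(B_{1/2})$, so the integral of its density is $o(\tau_i^2)$ by \eqref{eq:GN}. This proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}[$\ep$-regularity]\label{thm:eps}
There is $\ep_1=\ep_1(m,\ka,N)>0$ such that every minimizing $u\in H^\ka(B_1,N)$ with $\E_u(0,1)\le\ep_1$ is smooth in $B_{1/2}$, with $|\na^\ell u|\le C(m,\ka,N,\ell)$ there for all $\ell\ge1$.
\end{theorem}

\begin{proof}
Take $\ep_1=4^{2\ka-m}\ep_0$. Iterating Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:morrey}
\int_{B_r(x)}e(u)\le Cr^{m-1/2},\qquad x\in B_{3/4},\ r\le\tfrac14.
\end{equation}

Let $P^\perp(y)$ be the orthogonal projection onto $(T_yN)^\perp$, and let $\phi\in C_c^\infty(B_1,\R^L)$. The variations $\pi_N(u+t\phi)$ yield
\[
\int\na^\ka u\cdot\na^\ka\phi=\int\na^\ka u\cdot\na^\ka\big(P^\perp(u)\phi\big).
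\]
Expand the right side by the Leibniz rule. The coefficient of $\na^\ka\phi$ is $P^\perp(u)\na^\ka u$. Differentiating the identity $P^\perp(u)\na u=0$ a total of $\ka-1$ times expresses this coefficient through derivatives of $u$ of order at most $\ka-1$. So this term can be integrated by parts once. We obtain
\[
(-\Delta)^\ka u=\sum_{|\alpha|\le\ka-1}\pa^\alpha F_\alpha(u,\na u,\dots,\na^\ka u).
\]
Each $F_\alpha$ is a sum of smooth functions of $u$ times products of derivatives whose orders add up to at most $2\ka$. In particular $|F_\alpha|\le C(1+e(u))$.

Let $\Gamma=c|x|^{2\ka-m}$ be the fundamental solution of $(-\Delta)^\ka$, and let $U=\sum_\alpha\pa^\alpha\Gamma*(\mathbf 1_{B_{3/4}}F_\alpha)$. For $j\le\ka$ and $x\in B_{3/4}$, \eqref{eq:morrey} gives
\[
|\na^jU(x)|\le C\int_{B_{3/4}}|x-z|^{1-m}\big(1+e(u)(z)\big)dz\le C.
\]
The difference $u-U$ is bounded and polyharmonic in $B_{3/4}$. Hence $\|u\|_{W^{\ka,\infty}(B_{2/3})}\le C$.

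If $u\in W^{\ka+j,p}_{loc}(B_{2/3})$ for all $p<\infty$, then $F_\alpha\in W^{j,p}_{loc}$ for all $p<\infty$, and the interior $L^p$ estimates give $u\in W^{\ka+j+1,p}_{loc}$. Induction on $j$, with the corresponding bounds, completes the proof.
\end{proof}

\section{Quantitative symmetry and approximating planes}\label{sec:sym}

\subsection{Two notions of symmetry}
We use the scale invariant norms
\[
\|f\|^2_{x,\rho}=\sum_{j=0}^{\ka-1}\rho^{2j-m}\int_{B_\rho(x)}|\na^jf|^2.
\]

\begin{definition}[Quantitative symmetry]
A measurable map $h:\R^m\to N$ is \emph{$k$-symmetric} if it is $0$-homogeneous and invariant under translations along some $k$-dimensional subspace. Let $u\in H^\ka(B_3,N)$ and $B_\rho(x)\subset B_3$.
\begin{itemize}
\item[(1)] $u$ is \emph{$(k,\ep)$-symmetric} on $B_\rho(x)$ if the mean of $|u-h(\cdot-x)|^2$ over $B_\rho(x)$ is at most $\ep$ for some $k$-symmetric $h$.
\item[(2)] $u$ is \emph{strongly $(k,\ep)$-symmetric} on $B_\rho(x)$ if $\|\D_xu\|^2_{x,\rho}<\ep$, and $\rho^2\|\pa_bu\|^2_{x,\rho}<\ep$ for all unit vectors $b$ in some $k$-dimensional subspace.
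\end{itemize}
\end{definition}

The first notion is the one used in \cite{NV17,GJXZ}. A first order notion similar to the second appears in \cite{Vedovato}.

\begin{definition}[Quantitative strata]\label{def:strata}
$S^k_{\ep,r}(u)$ is the set of $x\in B_2$ such that $u$ is $(k+1,\ep)$-symmetric on none of the balls $B_s(x)$ with $r\le s<1$. We put $S^k_\ep=\bigcap_{r>0}S^k_{\ep,r}$ and $S^k=\bigcup_{\ep>0}S^k_\ep$. The sets $\hS^k_{\ep,r}$, $\hS^k_\ep$ and $\hS^k$ are defined in the same way from strong symmetry.
\end{definition}

Strong symmetry is an open condition on $x$. So $\hS^k_{\ep,r}$ and $\hS^k_\ep$ are relatively closed in $B_2$.

\begin{lemma}\label{lem:incl}
There is $C_1=C_1(m)$ such that strong $(k,\ep)$-symmetry on $B_\rho(x)$ implies $(k,C_1\ep)$-symmetry on $B_{\rho/2}(x)$. Consequently $S^k_{\ep,r}(u)\subset\hS^k_{\ep/C_1,2r}(u)$.
\end{lemma}

\begin{proof}
Take $B_\rho(x)=B_1$ and use coordinates $(y,z)\in\R^k\times\R^{m-k}$, with $\R^k$ the subspace in the definition. The set $Y=B^k_{1/2}\times B^{m-k}_{1/2}$ lies between $B_{1/2}$ and $B_1$. Let $\bar u(z)$ be the mean of $u(\cdot,z)$ over $B^k_{1/2}$. By Poincar\'e's inequality and the identity $z\cdot\na_zu=\D_0u-y\cdot\na_yu$,
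\[
\int_Y\big(|u-\bar u|^2+|z\cdot\na\bar u|^2\big)\le C\ep.
\]
Put $h_0(z)=\bar u(z/(2|z|))$ if $k<m$, and $h_0=\bar u$ if $k=m$. Apply Hardy's inequality
\[
\int_0^R|f(s)-f(R)|^2s^{n-1}ds\le\frac4{n^2}\int_0^R|sf'(s)|^2s^{n-1}ds
\]
along rays, with $n=m-k$. This gives $\int_Y|u-h_0|^2\le C\ep$. Let $h$ be the composition of $h_0$ with a Borel choice of nearest point in $N$. Then $h$ is $k$-symmetric and $|u-h|\le2|u-h_0|$.
\end{proof}

\begin{remark}\label{rem:measure}
Let $\ka=2$, let $u$ be stationary, and let $x\in B_2\setminus\hS^k(u)$. Then $u$ is strongly $(k+1,1/i)$-symmetric on balls $B_{s_i}(x)$. We may assume $s_i\to0$, since otherwise $u$ is exactly symmetric near $x$. By Theorem \ref{thm:mono}, the maps $u_i=u_{x,s_i}$ are bounded in $H^2_{loc}$. Along a subsequence, $\pa_bu_i\to0$ in $H^1(B_1)$ for all $b$ in some $(k+1)$-plane. Stationarity with $X=\phi b$, $\phi\in C_c^\infty(B_1)$, gives
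\[
\int|\Delta u_i|^2\pa_b\phi=\int\Delta u_i\cdot\big(4\na\phi\cdot\na\pa_bu_i+2\Delta\phi\,\pa_bu_i\big)\to0.
\]
So a tangent map at $x$ and its tangent measure $\lim|\Delta u_i|^2dx$ are both invariant along this plane in $B_1$. Theorem \ref{thm:strat}(ii) therefore also applies to the stratification by tangent measures; compare \cite[Appendix A]{GJXZ}.
\end{remark}

\subsection{Approximating planes}
For $y\in B_2$ and $\Gamma\ge1$ let
\[
W_\Gamma(y,\rho)=\sum_{j=0}^{\ka-1}\rho^{2j-m}\int_{B_{\Gamma\rho}(y)\cap B_3}|\na^j\D_yu|^2.
\]
Thus $W_1(y,\rho)=\|\D_yu\|^2_{y,\rho}$ for $\rho\le1$. By Fubini's theorem,
\begin{equation}\label{eq:W}
\int_0^\infty W_\Gamma(y,\rho)\frac{d\rho}\rho\le\Gamma^mK(u).
\end{equation}
The next lemma is a pointwise form of the $L^2$ approximation theorem \cite[Theorem 7.1]{NV17}.

\begin{lemma}\label{lem:plane}
Let $k<m$, $q\in\hS^k_{\ep,r}(u)$ and $r\le\sigma<1$, and suppose that $W_1(q,\sigma)<\ep$. Then there is an affine $k$-plane $V_{q,\sigma}$ such that
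\[
\dist(y,V_{q,\sigma})^2\le\ep^{-1}\sigma^2\|\D_yu\|^2_{q,\sigma}\qquad\text{for all }y\in\R^m.
\]
In particular $\dist(q,V_{q,\sigma})\le\sigma$.
\end{lemma}

\begin{proof}
The function $y\mapsto\|\D_yu\|^2_{q,\sigma}$ is a nonnegative polynomial of degree at most two, with quadratic part $\mathsf b(y)=\|y\cdot\na u\|^2_{q,\sigma}$. It attains its minimum at some $y_0$, and hence it is at least $\mathsf b(y-y_0)$. We know that $W_1(q,\sigma)<\ep$ and that $u$ is not strongly $(k+1,\ep)$-symmetric on $B_\sigma(q)$. So the $(k+1)$-st smallest eigenvalue of $\mathsf b$ is at least $\ep\sigma^{-2}$. Let $V_{q,\sigma}$ be the plane through $y_0$ spanned by eigenvectors for the $k$ smallest eigenvalues.
\end{proof}

\section{Entropy lemma and volume estimate}\label{sec:entropy}

The aim of this section is the following estimate, in which $u$ need not solve any equation.

\begin{proposition}[Main volume estimate]\label{prop:volume}
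If $u\in H^\ka(B_3,N)$ and $K(u)<\infty$, then
\[
\Vol\big(T_r(\hS^k_{\ep,r}(u))\big)\le e^{C(1+K(u)/\ep)}r^{m-k}
\]
for all $0\le k<m$, $\ep>0$ and $0<r\le1$.
\end{proposition}

\subsection{The entropy lemma}
Let $\gamma$ be the standard Gaussian density on $\R^m$, and $\gamma_\rho=\rho^{-m}\gamma(\cdot/\rho)$.

\begin{lemma}[Entropy lemma]\label{lem:entropy}
Let $0<r<1$, and let $\mathcal X\subset B_2$ consist of $n\ge1$ points at mutual distance at least $r$. Let $V(x,\rho)$, for $x\in\R^m$ and $r\le\rho<1$, be a Borel family of affine $k$-planes. Then
\[
\log(nr^k)\le C+\frac2n\sum_{y\in\mathcal X}\int_{\R^m}\int_r^1\frac{\dist\big(y,V(y+\rho Z,\rho)\big)^2}{\rho^2}\,\frac{d\rho}\rho\,\gamma(Z)\,dZ.
\]
\end{lemma}

\begin{proof}
Let $p=p_\rho=n^{-1}\sum_{y\in\mathcal X}\gamma_\rho(\cdot-y)$, so that $\pa_\rho p=\rho\Delta p$. The entropy $H=-\int p\log p$ and the Fisher information $J=\int p|\na\log p|^2$ satisfy the classical identities
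\[
H'=\rho J,\qquad J'=-2\rho\int p\,|\na^2\log p|^2.
\]
The integrations by parts behind them are justified, since $p$ has Gaussian decay and the derivatives of $\log p$ grow at most polynomially.

Put $\mathsf A=I+\rho^2\na^2\log p$. Differentiation shows that $\rho^2\mathsf A(x)$ is the covariance matrix of the probability measure on $\mathcal X$ with weights
\[
\pi_y(x)=\frac{\gamma_\rho(x-y)}{n\,p(x)}.
\]
Let $a_1\ge\dots\ge a_m\ge0$ be the eigenvalues of $\mathsf A(x)$. The trace of $\mathsf A(x)$ on the normal space of $V(x,\rho)$ is at least $\sum_{j>k}a_j$. Also, a variance is at most the second moment about any point. Hence
\begin{equation}\label{eq:normal}
\sum_{j>k}a_j(x)\le\rho^{-2}\sum_{y\in\mathcal X}\pi_y(x)\dist(y,V(x,\rho))^2.
\end{equation}

Let $f=\int p\tr\mathsf A=m-\rho^2J$, so that $0\le f\le m$. Define
\[
\mathcal W(\rho)=H-m\log\rho+f/2.
\]
Since $\rho f'=-2\rho^2J+2\int p|\mathsf A-I|^2$, we find
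\begin{equation}\label{eq:key}
-\rho\,\mathcal W'=m-\int p\,|\mathsf A-I|^2=\int p\sum_{j=1}^m(2a_j-a_j^2)\le k+2\int p\sum_{j>k}a_j.
\end{equation}
The last step uses $2a-a^2\le1$ for $j\le k$, and $2a-a^2\le2a$ for $j>k$.

The second moment of $p_1$ is at most $m+4$, so $\mathcal W(1)\le C$. The separation of $\mathcal X$ gives $p_r\le Cn^{-1}r^{-m}$, so $\mathcal W(r)\ge\log n-C$. The lemma follows by integrating \eqref{eq:key} against $d\rho/\rho$ over $[r,1]$ and inserting \eqref{eq:normal}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:volume}}
Put $\Theta=K(u)/\ep$. We may assume that $\hS^k_{\ep,r}(u)$ is not empty.

\textbf{Step 1. (Good scales)} For $0<\rho<1$ let $\hat\rho$ be the power of two with $\hat\rho\le\rho<2\hat\rho$. Call $\rho$ \emph{good} for $y\in B_2$ if $W_1(y,\hat\rho)<\ep$, and \emph{bad} otherwise. Since $W_1(y,\hat\rho)\le2^mW_1(y,\rho)$, \eqref{eq:W} gives
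\begin{equation}\label{eq:bad}
\int_{\{\rho\text{ bad for }y\}}\frac{d\rho}\rho\le2^m\Theta.
\end{equation}
So at most $j_0=\lceil2^{m+1}\Theta\rceil$ powers of two are bad for $y$.

Let $r_0$ be the power of two with $r\le2^{-j_0}r_0<2r$. If $r_0\ge1$, then $r>2^{-j_0-1}$ and the proposition is trivial. So assume $r_0<1$. Then every $y\in B_2$ has a good power of two in $[2^{-j_0}r_0,r_0]$.

Let $\mathcal X$ be a maximal $r_0$-separated subset of $\hS^k_{\ep,r}(u)$, and let $n$ be its cardinality. The balls $B_{2r_0}(y)$, $y\in\mathcal X$, cover $T_r(\hS^k_{\ep,r}(u))$, and $r_0<2^{j_0+1}r$. It is therefore enough to prove
\begin{equation}\label{eq:count}
\log(nr_0^k)\le C(1+\Theta).
\end{equation}

\textbf{Step 2. (Choice of the planes)} Consider the finitely many pairs $(q,\sigma)$ in which $q\in\mathcal X$ and $\sigma\in[r,1)$ is a power of two that is good for $q$. Given $x\in\R^m$ and $r_0\le\rho<1$, choose among the pairs with $\sigma\le\rho$ one that minimizes
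\begin{equation}\label{eq:cost}
\frac{|x-q|^2}{4\rho^2}+m\log\frac\rho\sigma .
\end{equation}
Ties are broken by a fixed ordering of the pairs. Let $V(x,\rho)$ be the plane $V_{q,\sigma}$ of Lemma \ref{lem:plane}.

Fix $y\in\mathcal X$ and $Z\in\R^m$, and take $x=y+\rho Z$. Let $F(\rho)$ be the minimum of \eqref{eq:cost} and $(q,\sigma)$ the chosen pair. Put
\[
w=\frac{x-q}\rho=Z+\frac{y-q}\rho,\qquad \mathsf d(\rho)=\frac{\dist(y,V_{q,\sigma})}\rho,\qquad F_0=\frac{|Z|^2}4+m\log2.
\]
If $\rho$ is good for $y$, the competitor $(y,\hat\rho)$ shows that $F(\rho)\le F_0$. Hence the set
\[
U=\{\rho\in[r_0,1):F(\rho)>F_0\}
\]
consists of scales that are bad for $y$. In the same way, Step 1 gives $F(r_0)\le F_0+mj_0$.

\textbf{Step 3. (Scales outside $U$)} If $\rho\notin U$, then $|w|\le2\sqrt{F_0}$ and $(\rho/\sigma)^m\le e^{F_0}$. Thus $B_\sigma(q)\subset B_{\Gamma\rho}(y)\cap B_3$, where $\Gamma=1+|Z|+2\sqrt{F_0}$. Lemma \ref{lem:plane} gives $\mathsf d(\rho)^2\le\ep^{-1}e^{F_0}W_\Gamma(y,\rho)$. By \eqref{eq:W},
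\begin{equation}\label{eq:outU}
\int_{[r_0,1)\setminus U}\mathsf d(\rho)^2\frac{d\rho}\rho\le C\Theta\,(1+|Z|)^me^{|Z|^2/4}.
\end{equation}

\textbf{Step 4. (Scales in $U$)} Here we use $\dist(q,V_{q,\sigma})\le\sigma$, which gives $\mathsf d\le1+|Z|+|w|$.

Between consecutive powers of two, $F$ is the minimum of finitely many smooth functions of $\rho$, and so it is Lipschitz. When $\rho$ increases past a power of two, more pairs become available, so $F$ can only jump downward. At almost every $\rho$, the derivative of $F$ equals that of \eqref{eq:cost} with the chosen pair held fixed. Therefore
\[
\rho F'(\rho)=-\tfrac12\,w\cdot(w-Z)+m\le-\tfrac14|w|^2+\tfrac14|Z|^2+m.
\]
The function $(F-F_0)_+$ is nonnegative, starts from a value at most $mj_0$, has no upward jumps, and has derivative $F'\mathbf 1_U$ almost everywhere. So $0\le mj_0+\int_UF'\,d\rho$. With \eqref{eq:bad} this yields
\[
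\int_U|w|^2\frac{d\rho}\rho\le4mj_0+(|Z|^2+4m)\,2^m\Theta.
\]
Using \eqref{eq:bad} once more, we obtain
\begin{equation}\label{eq:inU}
\int_U\mathsf d(\rho)^2\frac{d\rho}\rho\le C(1+\Theta)(1+|Z|^2).
\end{equation}

The right sides of \eqref{eq:outU} and \eqref{eq:inU} do not depend on $y$, and their integrals against $\gamma(Z)\,dZ$ are at most $C(1+\Theta)$. Lemma \ref{lem:entropy}, applied at scale $r_0$, proves \eqref{eq:count}. \qed

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:strat}}
For a Radon measure $\mu$, Jones' number is defined by
\[
\beta^k_\mu(x,\rho)^2=\inf_V\rho^{-k-2}\int_{B_\rho(x)}\dist(y,V)^2d\mu(y),
\]
where $V$ runs over the affine $k$-planes. We use the following criterion.

\begin{theorem}[Azzam--Tolsa \cite{AT}]\label{thm:AT}
Let $Y\subset\R^m$ be $\HH^k$-measurable with $\HH^k(Y)<\infty$, and let $\mu=\HH^k|_Y$. If $\int_0^1\beta^k_\mu(x,\rho)^2\frac{d\rho}\rho<\infty$ for $\mu$-almost every $x$, then $Y$ is $k$-rectifiable.
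\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
Theorem \ref{thm:mono} gives $K(u)\le C\La$. So \eqref{eq:main} follows from Proposition \ref{prop:volume} and Lemma \ref{lem:incl} when $r\le1/2$. For $r>1/2$ it is trivial. By Lemma \ref{lem:incl}, it suffices to prove (i) and (ii) for the sets $\hS^k_\ep(u)$.

(i) Letting $r\to0$ in Proposition \ref{prop:volume} gives $\HH^k(\hS^k_\ep(u))\le e^{C(1+K(u)/\ep)}$. This settles (i) for $r\ge1$. For $x\in B_1$ and $\rho\le1/2$ we have $K(u_{x,\rho})\le K(u)$ and
\[
\hS^k_\ep(u)\cap B_{2\rho}(x)\subset x+\rho\,\hS^k_\ep(u_{x,\rho}).
\]
The same bound, applied to $u_{x,\rho}$, settles (i) for $r=2\rho\le1$.

(ii) Let $Y=\hS^k_\ep(u)\cap B_1$ and $\mu=\HH^k|_Y$. If $k=0$, then $Y$ is finite. So let $k\ge1$, $x\in Y$ and $\rho<1$. We claim that some affine $k$-plane $V$ satisfies
\[
\rho^{-2}\dist(y,V)^2\le\ep^{-1}W_3(y,\rho)\qquad\text{for all }y\in Y\cap B_\rho(x).
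\]
If $W_1(q,\rho)<\ep$ for some $q\in Y\cap B_\rho(x)$, take $V=V_{q,\rho}$ from Lemma \ref{lem:plane}. Otherwise the right side is at least $1$, and any plane through $x$ will do. By this claim, Fubini's theorem, (i) and \eqref{eq:W},
\[
\int\!\!\int_0^1\beta^k_\mu(x,\rho)^2\frac{d\rho}\rho\,d\mu(x)\le\frac1\ep\int\!\!\int_0^1\frac{\mu(B_\rho(y))}{\rho^k}W_3(y,\rho)\frac{d\rho}\rho\,d\mu(y)<\infty.
\]
Theorem \ref{thm:AT} shows that $Y$ is $k$-rectifiable. Taking the union over $\ep=1/j$ gives (ii).

(iii) Since $K(u)<\infty$, for each $y\in Y$ we have
\[
\omega(y,\rho):=\int_{B_\rho(y)}|z-y|^{-m}|\D_yu|^2dz\to0\qquad\text{as }\rho\to0.
\]
By Egorov's theorem, $\mu$-almost all of $Y$ is covered by countably many measurable sets $Y'\subset Y$ on which this convergence is uniform. At almost every $x\in Y'$, the set $Y'$ has an approximate tangent $k$-plane $V$, with $V=\{0\}$ if $k=0$.

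Let $u_{x,\rho_i}\wto v$ be any tangent map at such a point, and let $b\in V$. There are $y_i\in Y'$ with $b_i=(y_i-x)/\rho_i\to b$. For every $R>0$,
\[
\int_{B_R(b_i)}|\D_{b_i}u_{x,\rho_i}|^2\le R^m\omega(y_i,R\rho_i)\to0.
\]
Hence $\D_bv=0$ for all $b\in V$. In particular $\D_0v=0$ and $\pa_bv=\D_0v-\D_bv=0$. So $v$ is $k$-symmetric with respect to $V$.

Tangent maps exist by Theorem \ref{thm:mono}, and the convergence to them is strong in $L^2_{loc}$. If $x\in S^k(u)$, none of them can therefore be $(k+1)$-symmetric. This forces $V$ to be unique.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
(i) By \eqref{eq:GN}, every subsequence has a further subsequence along which the measures $e(u_i)\,dx$ converge to a Radon measure $\nu$ on $\Omega$. Let $v\in H^\ka(\Omega,N)$ agree with $u$ outside a compact set $Y\subset\Omega$. The sets $T_s(Y)$ have disjoint boundaries for different $s$. So we can choose $D=T_s(Y)\Subset\Omega$ with $\nu(\pa D)=\Vol(\pa D)=0$.

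For small $\la$ we have $v=u$ on $A=T_\la(\pa D)$. Then \eqref{eq:compare} with $v_i=v$ gives
\[
\int_D|\na^\ka u|^2\le\limsup_{i\to\infty}\int_D|\na^\ka u_i|^2\le\int_D|\na^\ka v|^2+C\nu(\overline A)+C\int_Ae(u).
\]
Letting $\la\to0$ shows that $u$ is minimizing. The choice $v=u$, with $Y$ arbitrary, shows that the convergence is strong.

(ii) By Theorem \ref{thm:eps}, every $x\in\sing(u)$ satisfies $\E_u(x,r)>\ep_1$ for all small $r$. Since $e(u)\in L^1_{loc}$, the usual Vitali covering argument shows that such points form an $\HH^{m-2\ka}$-null set. \qed

\subsection{Proofs of Theorems \ref{thm:min} and \ref{thm:impr}}
The remaining step follows the pattern of \cite{CN,BL,GJXZ}.

\begin{lemma}[Symmetry implies small energy]\label{lem:symreg}
Assume \eqref{eq:Hn}. For each $\La'>0$ there is $\ep=\ep(m,\ka,N,\La')>0$ with the following property. If $u\in H^\ka(B_1,N)$ is minimizing and $(m-n,\ep)$-symmetric on $B_1$, and $G_u(0,1)\le\La'$, then $\E_u(0,\frac12)\le\ep_1$. Moreover, \eqref{eq:Hn} always holds for $n=2\ka$.
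\end{lemma}

\begin{proof}
Suppose that $u_i$ are counterexamples with $\ep=1/i$. Let $h_i$ and $V_i$ be the associated symmetric maps and subspaces. Along a subsequence, $u_i\wto u$ in $H^\ka(B_1)$, $h_i\to u$ in $L^2(B_1)$ and $V_i\to V$. So $\D_0u=0$ and $\pa_bu=0$ for $b\in V$, and $u$ extends to an $(m-n)$-symmetric map.

By Theorem \ref{thm:comp}, $u$ is minimizing, hence constant, and $u_i\to u$ strongly in $H^\ka(B_{1/2})$. Applying \eqref{eq:GN} to $u_i-u$ gives $\E_{u_i}(0,\frac12)\to0$, a contradiction.

For the last assertion, let $h\in H^\ka(B_1,N)$ be $(m-2\ka)$-symmetric. Then $|\na h|$ is a function on $\R^{2\ka}$ that is homogeneous of degree $-1$. It belongs to $L^{2\ka}_{loc}$ by \eqref{eq:GN}, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:min} and \ref{thm:impr}]
By Lemma \ref{lem:symreg}, Theorem \ref{thm:min} is the case $n=2\ka$ of Theorem \ref{thm:impr}. Let $\La'=C\La$ be the bound of Theorem \ref{thm:mono}, and let $\ep$ be given by Lemma \ref{lem:symreg}.

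If $x\in B_1\setminus S^{m-n-1}_{\ep,r}(u)$, then $u_{x,s}$ satisfies the hypotheses of that lemma for some $s\in[r,1)$. Theorem \ref{thm:eps} then gives $r_{u,\ell}(x)\ge cs\ge cr$, with $c=c(m,\ka,N,\ell)$. Thus
\[
\{x\in B_1:r_{u,\ell}(x)<cr\}\subset S^{m-n-1}_{\ep,r}(u),\qquad\sing(u)\cap B_1\subset S^{m-n-1}_\ep(u).
\]
All assertions now follow from Theorem \ref{thm:strat} and the inequality $|\na^\ell u|\le r_{u,\ell}^{-\ell}$.
\end{proof}

\appendix

\section{Sharpness of the dimension range and of the exponent}\label{app}

We first verify \eqref{eq:values}. Since $\int_0^\infty\xi(\xi^2+\tau^2)^{-1}d\tau=\pi/2$, we have $\vartheta_{m,\ka}<\pi$ whenever the intervals in \eqref{eq:phase} cover almost every point at most twice. This is the case if $\ka\le2$ or $m-2\ka\le4$. On the other hand, if $m\to\infty$ and then $\xi\to\infty$, then $\vartheta_{m,\ka}(\xi)\to\ka\pi/2$. So $m_\ka<\infty$ for $\ka\ge3$.

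For $\ka=3$ we have $0<\vartheta_{m,3}<3\pi/2$, and $\vartheta_{m,3}(\xi)\to0$ as $\xi\to\infty$. By \eqref{eq:arg}, $m\le m_3$ holds exactly when $\im P_0(i\xi)$ has no positive zero. With $b=m-4$ one computes
\[
-\xi^{-1}\im P_0(i\xi)=(b-2)\big(3\xi^4-(b^2-16b-12)\xi^2+8b(b+2)\big).
\]
For $m=30$ the last factor is $3\xi^4-248\xi^2+5824$, which has no real zero. For $m=31$ it is $3\xi^4-285\xi^2+6264$, which has positive zeros. Hence $m_3=30$.

\begin{proposition}[Minimizing spirals]\label{prop:spiral}
If $m>m_\ka$, then the conclusion of Theorem \ref{thm:strat} fails for some minimizing map into $S^1$, whatever the value of the constant.
\end{proposition}

\begin{proof}
Let $n=m_\ka+1$, and choose $\xi>0$ with $\vartheta_{n,\ka}(\xi)=\pi$. Write $x=(x',x'')\in\R^n\times\R^{m-n}$ and put
\[
u(x)=e^{i\xi\log|x'|}\in S^1\subset\mathbb C.
\]
Since $n>2\ka$, we have $u\in H^\ka_{loc}\cap W^{2\ka,1}_{loc}$. By \eqref{eq:arg} in dimension $n$, $P_0(i\xi)=-a$ for some $a>0$. So $(-\Delta)^\ka u=-a|x'|^{-2\ka}u$ in the sense of distributions.

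We now use the computation familiar from the equator map \cite{JK}. Let $v$ be an $S^1$-valued competitor and $\phi=v-u$. Then $2u\cdot\phi=-|\phi|^2$. As $\phi\in H^\ka\cap L^\infty$ has compact support, mollification shows that it is an admissible test function. Hence
\[
2E(v)-2E(u)=\int|\na^\ka\phi|^2+a\int|x'|^{-2\ka}|\phi|^2\ge0,
\]
and $u$ is minimizing.

At a point of $\{x'=0\}$, every rescaling and every tangent map of $u$ has the form $e^{i\alpha}u$ with $\alpha\in\R$. These maps lie at a fixed positive distance in $L^2(B_1)$ from the $0$-homogeneous maps. So $\{x'=0\}\cap B_2\subset S^0_\ep(u)$ for some $\ep>0$, and (iii) fails for $k=0$. If $m>n$, then also $\Vol(T_r(S^0_{\ep,r}(u)))\ge cr^n$, which contradicts \eqref{eq:main}.
\end{proof}

\begin{proposition}\label{prop:torus}
For every $m>2\ka$ there is a map $u\in H^\ka_{loc}(\R^m,S^{2\ka})$, minimizing in each ball of radius less than $1/2$, such that
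\[
\HH^{m-2\ka-1}(\sing(u))>0\qquad\text{and}\qquad\na u\notin L^{2\ka+1}_{loc}.
\]
\end{proposition}

\begin{proof}
Put $n=2\ka+1$. For $j\le n$ let $R_j$ be the reflection of the $j$-th coordinate of $\R^n$, and for $j>n$ let $R_j=\mathrm{id}$. Consider the maps $u\in H^\ka_{loc}(\R^m,S^{n-1})$ with $u(x+\mathbf e_j)=R_ju(x)$ for all coordinate vectors $\mathbf e_j$. This class contains $f/|f|$, where $f=(\sin\pi x_1,\dots,\sin\pi x_n)$. By the direct method, some member $u$ minimizes the energy on the unit cube. It is minimizing in each ball of radius less than $1/2$, since a competitor there extends equivariantly.

On each slice $\R^n\times\{y\}$, equivariant $\R^n$-valued maps are sections of a vector bundle of rank $n$ over the torus $\R^n/\Z^n$. The section $f$ has exactly one zero, and this zero is transversal. So the mod $2$ Euler number of the bundle is $1$, and every continuous section vanishes somewhere.

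It follows that each slice meets $\sing(u)$, which gives the first assertion. If $\na u\in L^n_{loc}$, then $u\in W^{1,n}_{loc}$ on some slice. By Poincar\'e's inequality, its mollifications at small scales would be continuous sections without zeros, which is impossible.
\end{proof}

\end{document}
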